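\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{Universal}
\newenvironment{Statement}[1]{\refstepcounter{Universal}\par\vspace{1em}%
\noindent{\bf(\theUniversal)} {\sc #1: }\it}{\par\vspace{0.5em}}
\newenvironment{Theorem}{\begin{Statement}{Theorem}}{\end{Statement}}
\newenvironment{Proposition}{\begin{Statement}{Proposition}}{\end{Statement}}
\newenvironment{Lemma}{\begin{Statement}{Lemma}}{\end{Statement}}
\newenvironment{Definition}{\begin{Statement}{Definition}}{\end{Statement}}
\newenvironment{Proof}{\par\noindent{\sc Proof: }}{\hfill$\blacksquare$\par\vspace{0.5em}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Slice}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\iso}{\cong}
\newcommand{\half}{\tfrac12}
\newcommand{\Kh}{\mathit{Kh}_{\mathrm{symp}}}
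\newcommand{\cp}{{\cup}}

\title{Markov invariance of symplectic Khovanov cohomology\\
from products of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Seidel and Smith's theorem that
symplectic Khovanov cohomology, with integer coefficients and its
absolute grading, is an invariant of oriented links. Each regular fibre
of their nilpotent slice is the complement of a divisor in
$(\PP^1)^{2m}$. When two or three eigenvalues collide, the divisor has a
limit which can be read off from a determinant, and the complement stays
smooth. The Lagrangian submanifolds become products of antidiagonal
spheres. Both Markov moves then follow from four elementary relations and
one Floer cohomology computation.
\end{abstract}

\section{Introduction}

Khovanov's categorification of the Jones polynomial \cite{khovanov} is
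built combinatorially from a link diagram. In \cite{ss}, Seidel and Smith
proposed a geometric counterpart. They take a transverse slice
$\Slice_m\subset\mathfrak{sl}_{2m}$ at a nilpotent matrix with two equal
Jordan blocks. The matrices in $\Slice_m$ with a given set $t$ of distinct
eigenvalues form a Stein manifold $\Y_t$, and a nested crossingless
matching $\wp_\pm$ of $t$ determines a Lagrangian submanifold
$L_{\wp_\pm}\subset\Y_t$. A braid $\beta\in Br_m$ moves the leftmost $m$
eigenvalues, hence acts on Lagrangian submanifolds by a parallel transport
map $h_\beta$. With $w$ the writhe of $\beta$, one puts
\begin{equation}\label{eq:def}
 \Kh^*(\beta)=HF^{*+m+w}(L_{\wp_\pm},h_\beta(L_{\wp_\pm})).
\end{equation}
The purpose of this paper is to give a simpler proof of the main result of
\cite{ss}.

\begin{Theorem}\label{th:main}
If two braids have isotopic oriented closures, their groups
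\eqref{eq:def} are isomorphic as graded abelian groups.
\end{Theorem}

The original argument lets eigenvalues collide inside $\Slice_m$, where the
fibres become singular. Lie theory provides local models for the
singularities, and simultaneous resolutions control parallel transport at
infinity. Gradient estimates then keep the vanishing cycles inside the
local models while the K\"ahler form is deformed to a standard one. The
extensions to $\mathfrak{sl}_n$ \cite{manolescu2}, to tangles \cite{reza}
and to bridge diagrams \cite{waldron} work in the same framework.
Hendricks, Lipshitz and Sarkar proposed another proof of stabilization
invariance, using Hilbert schemes, but it rested on an incorrect lemma,
and their correction \cite{hls} appeals to \cite{ss,waldron}. Abouzaid and
Smith \cite{as} identified $\Kh$ with Khovanov homology over fields of
characteristic zero. That is a much deeper result, and it does not cover
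torsion.

Our proof rests on three observations. First, $\Y_t$ is the complement of
a divisor $\{s_t=0\}$ in $(\PP^1)^{2m}$. We take limits of the divisor
instead of the fibre. The limiting complements are smooth and have global
descriptions: a product when two eigenvalues meet, and a bundle of
$(A_2)$ Milnor fibres when three do. Secondly, being Lagrangian for
\emph{some} Stein K\"ahler form is an open condition, both on the
submanifold and on the divisor. A submanifold written down in the limit
can therefore be used, unchanged, in all nearby fibres. Thirdly, ordinary
parallel transport for the flat metric is complete, by a linear growth
estimate. Together these remove the Lie theory, the resolutions, the
rescaling of parallel transport and the estimates near singular fibres.
Vanishing cycles appear only in Section \ref{subsec:compare}, where we
check that our groups are those of \eqref{eq:def}. From \cite{ss} we assume
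only the definition. The other inputs are the basic properties of exact
Floer cohomology listed in Section \ref{subsec:background}, the stable
manifold theorem, and Markov's theorem.

Several ingredients have been used before. The description of $\Slice_m$
by polynomials is in \cite{manolescu1}. The open embedding into
$(\PP^1)^{2m}$ is contained in Kamnitzer's account \cite{kamnitzer}, which
builds on work of Mirkovi\'c--Vybornov and Ng\^o, and which also derives the
local model for two colliding eigenvalues from factorization. A related
embedding, due to Woodward, is discussed in \cite{boozer}. Products of
diagonals in $(S^2)^{2m}$ serve as topological models for matchings in
\cite{khovanov2}, and symplectic cup operations occur in \cite{reza,as}.
The condition of being Lagrangian for some K\"ahler form is familiar from
Duval and Sibony's work on rational convexity \cite{ds}. The spheres in
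Section \ref{subsec:zigzag} come from \cite{ks}. Their fibred versions, and
the projection argument which confines holomorphic strips in Proposition
\ref{th:zigzag}, are due to Seidel and Smith; we reprove what is needed.

\section{The fibres as divisor complements}

This section consists of linear algebra. We write $[u,v]$ for the
determinant of two vectors in $\C^2$, and often use the same letter for a
nonzero vector and the line it spans.

\subsection{Matrix polynomials}

Let $\MM_m\iso\C^{4m}$ be the space of polynomials
\[
 M(z)=z^m-y_1z^{m-1}-\dots-y_m,\qquad y_k\in\mathfrak{gl}_2 .
\]
For $t=(\mu_1,\dots,\mu_{2m})$, let $\Y_t\subset\MM_m$ be the set where
$\det M$ equals $P(z)=\prod_i(z-\mu_i)$. The slice $\Slice_m$ consists of the
block companion matrices with first block column $(y_1,\dots,y_m)$,
identity blocks just above the diagonal, and $\operatorname{tr}y_1=0$. Such
a matrix has characteristic polynomial $\det M$. Hence, when
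$\sum\mu_i=0$, our $\Y_t$ is the space from the Introduction.

Put $Q=(\PP^1)^{2m}$. A nonzero multilinear form $s(v_1,\dots,v_{2m})$ on
$(\C^2)^{2m}$ defines an open subset of $Q$ with a holomorphic volume form,
\[
 Y(s)=\{s\neq0\},\qquad
 \eta(s)=s^{-2}\,[v_1,dv_1]\wedge\dots\wedge[v_{2m},dv_{2m}].
\]
Let $s_t$ be the determinant of the $2m\times2m$ matrix whose $i$-th column
is $(v_i,\mu_iv_i,\dots,\mu_i^{m-1}v_i)$. With
$\Delta(t)=\prod_{i<j}(\mu_j-\mu_i)$, set
\[
 Y_t=Y(s_t),\qquad \eta_t=\Delta(t)\,\eta(s_t).
\]
For $m=0$ we take $Y_t$ to be a point.

\begin{Lemma}\label{th:embed}
If the $\mu_i$ are distinct, $M\mapsto(\ker M(\mu_i))_i$ is an isomorphism
$\Y_t\to Y_t$. Under it, $\pm\eta_t$ is the quotient of the standard volume
form on $\MM_m$ by the standard volume form on the space of monic
polynomials $P$.
\end{Lemma}

\begin{Proof}
Since $\mu_i$ is a simple root of $\det M$, the kernel is a line $v_i$. The
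columns defining $s_t$ are eigenvectors of the map
\[
 (u_1,\dots,u_m)\longmapsto(u_2,\dots,u_m,\;y_1u_m+\dots+y_mu_1)
\]
with distinct eigenvalues, so $s_t(v)\ne0$. Conversely, the equations
$M(\mu_i)v_i=0$ impose on each of the two rows of $M$ a linear system with
determinant $\pm s_t(v)$. If that is nonzero, there is a unique solution
$M$. Its determinant is monic of degree $2m$ and vanishes at all the
$\mu_i$, hence equals $P$.

Now let $t$ vary as well, and differentiate the same equations:
\[
 (dM)(\mu_i)\,v_i=-M'(\mu_i)v_i\,d\mu_i-M(\mu_i)\,dv_i .
\]
Wedge together all $4m$ components. The left side gives $\pm s_t^2$ times
the standard form on $\MM_m$. Differentiating $[Mu,Mv]=P\,[u,v]$ in $z$
shows that $[M'(\mu_i)v_i,M(\mu_i)dv_i]=P'(\mu_i)[v_i,dv_i]$. So the right
side gives $\pm\Delta(t)^2\bigwedge_i d\mu_i\wedge[v_i,dv_i]$. The standard
form on monic polynomials is $\pm\Delta(t)\bigwedge_i d\mu_i$, and the
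formula follows.
\end{Proof}

Permuting the pairs $(\mu_i,v_i)$ changes $s_t$ and $\eta_t$ only by signs,
so we may relabel the points freely. Translating $t$ does not change them
at all, as one sees by row operations. This agrees with the convention of
\cite{ss}, where every configuration is translated to have centre of mass
zero.

\subsection{Two eigenvalues collide}

Expanding $s_t$ along its first two rows gives
\begin{equation}\label{eq:laplace}
 s_t=\sum_{i<j}(-1)^{i+j+1}\,[v_i,v_j]\,
 \Big(\prod_{k\ne i,j}\mu_k\Big)\,s_{t\setminus\{\mu_i,\mu_j\}},
\end{equation}
where the last factor is evaluated on the remaining vectors. Suppose that
$\mu_1=\mu_2=\mu$, and put $\bar t=(\mu_3,\dots,\mu_{2m})$. After translating
$\mu$ to $0$ only one term survives, so
\[
 s_t=[v_1,v_2]\,\Big(\prod_{k\ge3}(\mu_k-\mu)\Big)\,s_{\bar t}(v_3,\dots,v_{2m}).
\]
Let $T\subset\PP^1\times\PP^1$ be the complement of the diagonal, with the
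$GL_2$-invariant volume form $\eta_T=\eta([v_1,v_2])$. If $\mu$ does not
occur in $\bar t$, we get
\begin{equation}\label{eq:product}
 Y_t=T\times Y_{\bar t}.
\end{equation}
If moreover the points of $\bar t$ are distinct, the form
$\eta_t/(\mu_2-\mu_1)$ extends smoothly to this configuration, where it
equals $\eta_T\wedge\eta_{\bar t}$.

\subsection{Three eigenvalues collide}\label{subsec:three}

Take $m\ge2$ and a configuration $\bar t=(0,\mu_4,\dots,\mu_{2m})$ of distinct
points. Put $X=Y_{\bar t}$ and
\begin{equation}\label{eq:triple}
 t=(\epsilon\lambda_1,\epsilon\lambda_2,\epsilon\lambda_3,\mu_4,\dots,\mu_{2m}),
\end{equation}
where the $\lambda_i$ are not all equal. By \eqref{eq:laplace}, the form
$s_t/(\epsilon\mu_4\cdots\mu_{2m})$ extends smoothly to $\epsilon=0$, with value
\[
 s^\lambda=s_{\bar t}(q,v_4,\dots,v_{2m}),\qquad
 q=\lambda_1[v_2,v_3]v_1+\lambda_2[v_3,v_1]v_2+\lambda_3[v_1,v_2]v_3 .
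\]
The limiting space $Z_\lambda=Y(s^\lambda)$ maps to $X$ by
$v\mapsto(q,v_4,\dots,v_{2m})$. If $\lambda_1=\lambda_2$, then
$q=(\lambda_3-\lambda_1)[v_1,v_2]v_3$, so that $Z_\lambda=T\times X$ as before.

Write $s_{\bar t}(q,v_4,\dots,v_{2m})=[q,q']$, where $q'$ depends only on
$v_4,\dots,v_{2m}$. Over $X$, the vectors $q$ and $q'$ span complementary line
subbundles $\ell,\ell'\subset X\times\C^2$. A local frame $e$ of $\ell$ determines
a frame $e'$ of $\ell'$ by $[e,e']=1$. It also determines fibre coordinates
$(a,b,c)$ on the vector bundle $\C\oplus\ell^2\oplus\ell^{-2}$.

\begin{Lemma}\label{th:a2}
If the $\lambda_i$ are distinct, $Z_\lambda$ is isomorphic over $X$ to
\[
 \{bc=(a-\lambda_1)(a-\lambda_2)(a-\lambda_3)\}\subset\C\oplus\ell^2\oplus\ell^{-2}.
\]
Here the line $v_i$, $i\le3$, is the span of the proportional vectors
\begin{equation}\label{eq:lines}
 (a-\lambda_i)\,e+c\,e',\qquad
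 b\,e+\prod_{j\ne i}(a-\lambda_j)\,e'.
\end{equation}
Moreover,
$\eta(s^\lambda)=\pm\Delta(\lambda)^{-1}\,c^{-1}da\wedge dc\wedge\eta(s_{\bar t})$.
\end{Lemma}

\begin{Proof}
The vectors \eqref{eq:lines} are never both zero, and their span does not
depend on $e$. So we have a holomorphic map from the smooth hypersurface to
$Q$. It is enough to show that it takes each fibre bijectively to the set of
triples $(v_1,v_2,v_3)$ for which $q$ spans $\ell$.

Substituting $v_i=(a-\lambda_i)e+ce'$ gives $[v_i,v_j]=c(\lambda_j-\lambda_i)$
and
\begin{equation}\label{eq:q}
 q=-c\,\Delta(\lambda)\,e .
\end{equation}
This holds for any basis with $[e,e']=1$. It shows that if the $v_i$ are
distinct, and $g$ is the M\"obius transformation with $g(\lambda_i)=v_i$, then
$q$ spans $g(\infty)$. The transformations with $g(\infty)=\ell$ are
$z\mapsto(a-z)e+ce'$, for unique $a$ and $c\ne0$. This accounts for the
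points with $c\neq 0$. If instead $v_j=v_k\ne v_i$, then $q$ spans $v_j$. So
we need $v_j=v_k=\ell$, with $v_i\ne\ell$ arbitrary. These are the points with
$c=0$, $a=\lambda_i$ and $b$ arbitrary. If all three lines agree, $q=0$.

For the volume form, take $e'=q'$. Then
$\eta(s_{\bar t})=[e,de]\wedge\bigwedge_{k\ge4}[v_k,dv_k]$, and
$s^\lambda=-c\Delta(\lambda)$ by \eqref{eq:q}. Modulo the $dv_k$ with $k\geq4$,
\[
 [v_i,dv_i]=(a-\lambda_i)^2[e,de]+(a-\lambda_i)\,dc-c\,da .
\]
By Vandermonde's formula, the product of these three forms is
$\pm c\,\Delta(\lambda)\,da\wedge dc\wedge[e,de]$. Divide by $(s^\lambda)^2$.
\end{Proof}

\section{K\"ahler forms, Floer cohomology}

The aim of this section is to dispense with a fixed symplectic form. The
result which we will use repeatedly is Lemma \ref{th:open}.

\subsection{Background}\label{subsec:background}

Let $Y$ be a Stein manifold of complex dimension $n$, with a complex volume
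form $\eta$. A \emph{potential} is a smooth, exhausting, strictly
plurisubharmonic function $\psi$; it gives a K\"ahler form
$\omega_\psi=-dd^c\psi$. The submanifolds $L\subset Y$ considered below are
closed, connected, simply connected, spin, and totally real of dimension
$n$. The squared phase $\alpha_L:L\to S^1$ is the value of $\eta^2/|\eta|^2$ on
any basis of $TL$. A grading is a lift $\tilde\alpha_L:L\to\R$ with
$\exp(2\pi i\tilde\alpha_L)=\alpha_L$, and $L[k]$ denotes $L$ with grading
$\tilde\alpha_L-k$. These notions involve no metric, and do not change when
$\eta$ is multiplied by a nonzero real number.

We use the following standard facts \cite{floer,seidel1}, \cite[Sections 8,
11, 12]{seidel2}. Two graded $\omega_\psi$-Lagrangian submanifolds have a Floer
cohomology group over $\Z$. It is invariant under graded Lagrangian
isotopies, and
\[
 HF^*(L[-1],L')=HF^*(L,L'[1])=HF^{*+1}(L,L').
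\]
If $L$ and $L'$ are transverse, it is computed by counting holomorphic strips
for any regular time-dependent compatible almost complex structure $J$
which is standard outside a compact set. We call that set the support of
$J$. If $\{\rho<R\}$ contains $L$, $L'$ and the support of $J$, for any potential
$\rho$, then all strips lie in $\{\rho\le R\}$ by the maximum principle.
Suppose that at an intersection point, $TL'$ is obtained by multiplying the
vectors of an orthonormal basis of $TL$ by $e^{\pi i\theta_k}$, with
$0<\theta_k<1$. The degree of that point is
\begin{equation}\label{eq:index}
 n+\tilde\alpha_{L'}-\tilde\alpha_L-\textstyle\sum_k\theta_k .
\end{equation}
The sign of a strip is determined by its linearized operator and the spin
structures along its boundary. This rule is continuous in the linear data,
and is compatible with direct sums up to signs which depend only on
degrees and dimensions.

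\subsection{Admissible submanifolds}

\begin{Definition}
A submanifold is admissible if it is $\omega_\psi$-Lagrangian for some potential
$\psi$. An isotopy is a smooth path of admissible submanifolds. We write
$\LL(Y)$ for the set of isotopy classes of graded admissible submanifolds.
\end{Definition}

\begin{Lemma}\label{th:potentials}
Let $\rho$ be a potential. (i) Let $C\subset\{\rho<R\}$ be compact, and let $\psi$
be strictly plurisubharmonic near $\{\rho\le R\}$. Then there is a potential
$\rho+g$, with $g$ compactly supported, whose K\"ahler form is a positive
constant multiple of $\omega_\psi$ near $C$. (ii) Let $L_r$ be a smooth family of
submanifolds, with $L_0$ Lagrangian for $\omega_\rho$. For $r$ near $0$, $L_r$ is
Lagrangian for a potential $\rho+g_r$, where $g_r$ is smooth in $r$, is supported
in a fixed compact set, and $g_0=0$.
\end{Lemma}

\begin{Proof}
(i) This is the usual maximum construction, see \cite[Chapter 3]{ce}. Choose
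$R'$ with $\max_C\rho<R'<R$. For small $\delta>0$, the function $R'+\delta\psi$ is
larger than $\rho$ on $C$ and smaller than $\rho$ on $\{\rho=R\}$. Take the
regularized maximum of the two on $\{\rho\le R\}$, and extend it by $\rho$.

(ii) Let $\iota_r$ be embeddings with images $L_r$. The complex structure takes
$TL_r$ to a complement of $TL_r$. Hence, by prescribing its normal derivative,
we can find a function $g_r$ which vanishes on $L_r$ and satisfies
\[
 \iota_r^*d^cg_r=\iota_0^*d^c\rho-\iota_r^*d^c\rho .
\]
Taking $g_r$ fibrewise linear in a tubular neighbourhood, and cutting off,
makes it smooth in $r$ with $g_0=0$. Then $\iota_r^*d^c(\rho+g_r)$ is closed, and
$\rho+g_r$ is a potential for small $r$.
\end{Proof}

\begin{Proposition}\label{th:independent}
For any potential $\rho$, the set of graded $\omega_\rho$-Lagrangian submanifolds up
to Lagrangian isotopy maps bijectively to $\LL(Y)$. Up to isomorphism, the
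resulting groups $HF^*(L,L')$ for $L,L'\in\LL(Y)$ do not depend on $\rho$.
\end{Proposition}

\begin{Proof}
Let $\rho+g$ be a potential with $g$ compactly supported. Moser's argument for
the linear path from $\omega_{\rho+g}$ to $\omega_\rho$ yields a compactly supported
isotopy of $Y$, which depends smoothly on $g$ and is trivial for $g=0$. It moves
any $\omega_{\rho+g}$-Lagrangian submanifold, through admissible ones, to an
$\omega_\rho$-Lagrangian submanifold. With Lemma \ref{th:potentials}(i), this
proves surjectivity.

For injectivity, take an isotopy $L_r$ whose endpoints are
$\omega_\rho$-Lagrangian. The compactly supported $g$ for which $\rho+g$ is a
potential making $L_r$ Lagrangian form a convex set. By Lemma
\ref{th:potentials} and a partition of unity in $r$, we can choose such $g_r$
smoothly, with $g_0=g_1=0$. The Moser isotopies turn $L_r$ into a Lagrangian
isotopy with the same endpoints.

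Finally, let $L,L'$ be transverse and Lagrangian for another potential $\psi$,
and let $J$ be regular. Apply Lemma \ref{th:potentials}(i) to a set $C$
containing $L$, $L'$ and the support of $J$. The same $J$ is compatible with
$\omega_{\rho+g}$, and defines the same Floer complex. The Moser isotopy carries
this to a Floer complex for $\omega_\rho$, preserving degrees by continuity.
\end{Proof}

\subsection{Moving the divisor}

Each $Y(s)\subset Q$ has the potential $\rho_s=\log(|v_1|\cdots|v_{2m}|/|s(v)|)$.
Its K\"ahler form is the restriction of a product Fubini--Study form $\omega$ on
$Q$, which is the same for all $s$.

Let $s_r$ be nonzero multilinear forms depending smoothly on a parameter $r$ in
a manifold with corners. Equip the $Y(s_r)$ with smoothly varying volume forms.
A graded submanifold of $Y(s_0)$ also lies in $Y(s_r)$ for $r$ near $0$, and its
grading continues uniquely.

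\begin{Lemma}\label{th:open}
Let $L_r,L_r'\subset Y(s_r)$ be smooth families of graded submanifolds, with $L_0$
and $L_0'$ admissible. For $r$ near $0$: (i) $L_r$ and $L_r'$ are admissible; (ii)
they are isotopic if $L_0$ and $L_0'$ are; (iii)
$HF^*(L_r,L_r')\iso HF^*(L_0,L_0')$.
\end{Lemma}

\begin{Proof}
(i) By Lemma \ref{th:potentials}, $L_r$ is Lagrangian for a K\"ahler form
$\omega-dd^cg_r$, with $g_r$ supported in a fixed compact subset of $Y(s_0)$. That
subset lies in $Y(s_r)$, and $\rho_{s_r}+g_r$ is the required potential.

(ii) Apply (i) with an extra parameter. It shows that $L_r$ is isotopic to $L_0$
inside $Y(s_r)$, and likewise for $L_r'$. By compactness of the interval, it
also shows that a given isotopy in $Y(s_0)$ remains one in $Y(s_r)$.

(iii) By (ii), we may replace the families by two fixed transverse
$\omega$-Lagrangian submanifolds. Choose a regular $J$ on $Y(s_0)$, and an $R$ such
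that $\{\rho_{s_0}<R\}$ contains both submanifolds and the support of $J$. For $r$
near $0$, the same holds for $\{\rho_{s_r}<R\}$. Moreover, both
$\{\rho_{s_0}\le R\}$ and $\{\rho_{s_r}\le R\}$ lie in $Y(s_0)\cap Y(s_r)$. The two
spaces therefore contain the same strips, and the Floer complexes are equal.
\end{Proof}

\section{Braids and antidiagonals}

We now construct the braid group action and the distinguished submanifolds,
and compare them with those of \cite{ss}. Gradings in $Y_t$ refer to $\eta_t$.

\subsection{Parallel transport}

\begin{Proposition}\label{th:transport}
A path $t(r)$, $0\le r\le1$, of configurations of distinct points induces a
bijection $\LL(Y_{t(0)})\to\LL(Y_{t(1)})$. This depends only on the homotopy class
of the path, respects concatenation, and preserves Floer cohomology. For any
smooth family of graded admissible submanifolds $L_r\subset Y_{t(r)}$, it takes
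$L_0$ to $L_1$.
\end{Proposition}

\begin{Proof}
Give $\MM_m$ the flat metric, with potential $|M|^2=\sum|y_k|^2$. For
$M\in\Y_{t(r)}$, let $\Pi_i$ be the orthogonal projection of $\C^2$ onto
$\ker M(\mu_i)$, and put
\[
 \dot M=-\sum_i\dot\mu_i\,\frac{M(z)\,\Pi_i}{z-\mu_i}
       =-\sum_i\dot\mu_i\,\frac{M(z)-M(\mu_i)}{z-\mu_i}\,\Pi_i .
\]
The second expression is a polynomial of degree less than $m$, with norm at
most a constant times $1+|M|$. The first gives
$\operatorname{tr}(M^{-1}\dot M)=-\sum\dot\mu_i/(z-\mu_i)=\dot P/P$, so $\dot M$
lifts the velocity of the path. The horizontal lift is orthogonal to the
fibre, hence is the shortest lift, and obeys the same bound. Its flow
therefore exists along the whole path and gives symplectic isomorphisms
between the fibres.

Transport Lagrangian submanifolds by this flow, continuing their gradings. By
Proposition \ref{th:independent}, this defines the bijection. A homotopy of
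paths gives Lagrangian isotopies. Floer cohomology is locally constant in $r$
by Lemma \ref{th:open}(iii). For the last claim, compare $L_r$ with a transported
family which is isotopic to it at a given value of $r$. Lemma
\ref{th:open}(ii) shows that the image of $L_r$ in $\LL(Y_{t(1)})$ is locally
constant.
\end{Proof}

The configurations $\mu_1<\dots<\mu_{2m}$ on the real line form a convex set, so
their sets $\LL(Y_t)$ are canonically identified. Call the result $\LL_m$. The
group $Br_{2m}$ acts on $\LL_m$, commuting with shifts and preserving $HF^*$. We
write $\sigma_k$ for the anticlockwise half-twist of $\mu_k$ and $\mu_{k+1}$, and
compose braids like maps. In the conventions of \cite{ss}, $\sigma_k$ contributes
$-1$ to the writhe.

\subsection{Cups}

Let $S=\{v_1\perp v_2\}\subset T$ be the antidiagonal sphere. In affine
coordinates $S=\{z_2=-1/\bar z_1\}$, and $\eta_T=dz_1\wedge dz_2/(z_1-z_2)^2$
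restricts to the imaginary form $dz_1\wedge d\bar z_1/(1+|z_1|^2)^2$. Hence
$\alpha_S=-1$. We will also need to vary the hermitian metric.

\begin{Lemma}\label{th:antidiagonal}
Let $K$ be a graded admissible submanifold of a Stein manifold $X$, and let
$(h_x)_{x\in K}$ be a smooth family of hermitian metrics on $\C^2$. Then
\[
 S^hK=\{(v_1,v_2,x)\;:\;x\in K,\ h_x(v_1,v_2)=0\}\subset T\times X
\]
is admissible, and $\tilde\alpha_K+\half$ is a grading of it. Its class in
$\LL(T\times X)$ does not depend on $h$, so is that of $S\times K$.
\end{Lemma}

\begin{Proof}
Extend $h$ to $X$ and normalize it to have determinant $1$. The function
\[
 \phi=\log\big(|v_1|_h\,|v_2|_h\,/\,|[v_1,v_2]|\big)
\]
is strictly plurisubharmonic on each $T\times\{x\}$. It is nonnegative and
vanishes on $S^hK$, so $d\phi=0$ at all points of $S^hK$. Let $\psi$ be a potential
making $K$ Lagrangian. Then $dd^c(\psi+\delta\phi)$ restricts to zero on $S^hK$. On
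any given compact set, $\psi+\delta\phi$ is strictly plurisubharmonic for small
$\delta>0$. So Lemma \ref{th:potentials}(i) gives admissibility. The squared
phase is $-\alpha_K$, by the $GL_2$-invariance of $\eta_T$. Linear interpolation of
metrics gives the isotopy.
\end{Proof}

Let $t$ have exactly one double point $\mu$, and let $K\subset Y_{\bar t}$ be graded
and admissible. By \eqref{eq:product} and Lemma \ref{th:open}, $S\times K$ is
admissible for all configurations near $t$. If we split the double point into
$\mu\pm\epsilon$ with $\epsilon>0$, the volume form is a real multiple of one
close to $\eta_T\wedge\eta_{\bar t}$, so $S\times K$ inherits a grading. By
compactness, this works in families:
\begin{itemize}
\item[$(*)$] Let $t(r)$ be a path of configurations with one double point, and
$K_r\subset Y_{\bar t(r)}$ a graded admissible family. For small $\epsilon$,
$S\times K_r$ is a graded admissible family over the path obtained by splitting
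the double point.
\end{itemize}
Using real configurations, with the new points in positions $i$ and $i+1$, we
obtain maps
\[
 \cp_i:\LL_{m-1}\longrightarrow\LL_m,\qquad K\longmapsto S\times K
 \qquad(1\le i\le2m-1).
\]
By $(*)$ and Proposition \ref{th:transport}, they are independent of all choices.

\begin{Lemma}\label{th:relations}
The following relations hold:
\begin{itemize}\itemsep0em
\item[(i)] $\sigma_k\cp_i=\cp_i\sigma_k$ for $k\le i-2$, and
$\sigma_{k+2}\cp_i=\cp_i\sigma_k$ for $k\ge i$;
\item[(ii)] $\sigma_i\sigma_{i+1}\cp_i=\sigma_i^{-1}\sigma_{i+1}^{-1}\cp_i=\cp_{i+1}$;
\item[(iii)] $\sigma_i\cp_iK=(\cp_iK)[-1]$;
\item[(iv)] $\cp_i\cp_i=\cp_{i+2}\cp_i$.
\end{itemize}
\end{Lemma}

\begin{Proof}
In each case we exhibit a family and apply Proposition \ref{th:transport}. For
(i), use $(*)$ with the double point fixed and two other points performing a
half-twist. For (ii), use $(*)$ with $\bar t$ and $K$ fixed, and the double point
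passing below or above its right-hand neighbour.

For (iii), keep $S\times K$ fixed while the two new points move as
$\mu\pm\epsilon e^{\pi ir}$. At the end we exchange their labels, which preserves
$S$. The factor $\mu_{i+1}-\mu_i$ in $\eta_t$ multiplies the squared phase by
$e^{2\pi ir}$, so the grading increases by $1$.

For (iv), take a real configuration with two adjacent double points, and split
them by amounts $\epsilon_1,\epsilon_2\geq 0$. Using the volume forms
$\eta_t/\epsilon_1\epsilon_2$, the submanifold $S\times S\times K$ is graded and
admissible for all small $(\epsilon_1,\epsilon_2)$. It represents one side for
$\epsilon_1\ll\epsilon_2$, and the other for $\epsilon_2\ll\epsilon_1$.
\end{Proof}

\begin{Definition}
Let $L^{(0)}$ be a point with grading $0$, and put $L^{(m)}=\cp_mL^{(m-1)}\in\LL_m$.
\end{Definition}

\subsection{Comparison with vanishing cycles}\label{subsec:compare}

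We recall what enters into \eqref{eq:def}. The K\"ahler forms in \cite{ss} are
restrictions of $\omega_\psi$, for a certain potential $\psi$ on $\Slice_m$. The
(rescaled) transport maps move a closed Lagrangian submanifold through a
smooth family of Lagrangian submanifolds of the fibres over a path. Gradings
refer to a quotient of volume forms on $\Slice_m$ and on the base. Both spaces are
contractible, so we may use the standard forms. Their quotient is $\pm\eta_t$ by
Lemma \ref{th:embed}, since passing from $\MM_m$ to $\Slice_m$ removes the factor
$d\operatorname{tr}y_1$ from both. By Proposition \ref{th:transport}, $h_\beta$
therefore induces our action of $\beta$ on $\LL_m$.

For a crossingless matching $\wp$ with ordered arcs, $L_\wp$ is defined
recursively. Remove the first arc to get a matching $\bar\wp$ of $\bar t$.
Contracting that arc to a point $\mu$ leads to a fibre with singular locus
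$\{(z-\mu)N:N\in\Y_{\bar t}\}$. One carries $L_{\bar\wp}$ into this locus by transport
along a path of translated configurations. For us that is an isotopy in
$Y_{\bar t}$; call the result $K$. After translating and rotating the $z$-plane,
assume that $\mu=0$ and that the arc is real near $0$. Consider the union of the
fibres
\[
 \det M=(z^2-f)\prod_{k\ge3}(z-\mu_k),\qquad f\in\C\text{ small},
\]
with $f$ as a function on it. The relative vanishing cycle $V_\epsilon$ consists of
the points of $f^{-1}(\epsilon^2)$ which converge to $K$ under the negative
gradient flow of $\operatorname{re}f$. Transporting $V_\epsilon$ back along the
contraction gives $L_\wp$.

\begin{Lemma}\label{th:vanishing}
The submanifolds $V_\epsilon\subset Q$ extend to a smooth family for
$\epsilon\ge0$, with $V_0=S^hK$ for some $h$.
\end{Lemma}

\begin{Proof}
Consider the multiplication map $(N,A)\mapsto N(z)(z-A)$ from
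$\MM_{m-1}\times\mathfrak{gl}_2$ to $\MM_m$. Along $K\times\{0\}$ it is injective, and its
derivative is $z\dot N-N\dot A$. The derivative is injective, hence bijective,
because $N(0)$ is invertible. So near $K$, our union of fibres is
$\Y_{\bar t}\times\mathfrak{sl}_2$, with $f=-\det A$. In particular $\operatorname{re}f$ is
Morse--Bott.

By the stable manifold theorem \cite[Appendix A]{ab}, the nearby points flowing
to $K$ form a smooth bundle of $3$-discs over $K$, on which $\operatorname{re}f$ has a
nondegenerate minimum along $K$. The flow is the Hamiltonian flow of
$\pm\operatorname{im}f$, so $f$ is real on this bundle. By the Morse--Bott lemma, we
can identify it with a neighbourhood of the zero-section in a Euclidean vector
bundle $E\to K$, so that $f=|\xi|^2$. Then $V_\epsilon=\{\epsilon\xi:|\xi|=1\}$.

Since $A$ vanishes on $K$, the matrix $B=A(\epsilon\xi)/\epsilon$ extends smoothly to
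$\epsilon=0$, where it is $DA(\xi)$. Its eigenvalues are $\pm1$. The image of
$\epsilon\xi$ in $Q$ consists of the two eigenlines of $B$ and the lines
$(\mu_k-\epsilon B)^{-1}\ker N(\mu_k)$. All of these are smooth up to $\epsilon=0$,
where the latter give the point $x\in K$ below $\xi$.

Finally, $DA$ embeds $E_x$ isometrically into $(\mathfrak{sl}_2,-\det)$. Since
$SL_2(\C)\to SO_3(\C)$ is onto, the image is conjugate to the space of trace-free
hermitian matrices. In other words, it consists of the trace-free operators which
are self-adjoint for a metric $h_x$. Normalized to have determinant $1$, this
metric is unique and smooth in $x$. The eigenlines of $DA(\xi)$ therefore
parametrize the $h_x$-orthogonal pairs.
\end{Proof}

\begin{Proposition}\label{th:compare}
The group \eqref{eq:def} is isomorphic to $HF^{*+m+w}(L^{(m)},\beta L^{(m)})$.
\end{Proposition}

\begin{Proof}
Ignore gradings at first. By Lemmas \ref{th:vanishing}, \ref{th:antidiagonal} and
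\ref{th:open}(ii), $L_\wp$ is obtained up to isotopy by contracting the first arc,
forming $S\times L_{\bar\wp}$, and transporting back. By induction and $(*)$, it is
also obtained by contracting all the arcs, taking $S^m\subset T^m$, and transporting
back. So the ordering of the arcs is irrelevant. The matching $\wp_\pm$ consists of
nested arcs in the upper or lower half-plane, joining $\mu_k$ to $\mu_{2m+1-k}$.
Starting with the innermost arc, we get
$L_{\wp_\pm}=\cp_mL_{\bar\wp_\pm}=L^{(m)}$. Changing the grading of $L_{\wp_\pm}$ shifts
both arguments of $HF^*$ equally, and has no effect.
\end{Proof}

\section{The Markov moves}

Markov's theorem \cite[Theorem 2.3]{birman} says that braids with isotopic
oriented closures are related by a sequence of moves of two kinds. Type I is
conjugation in $Br_m$. Type II passes between $\beta\in Br_{m-1}$ and
$\sigma_{m-1}^{\pm1}\beta\in Br_m$. We regard $Br_m$ as the subgroup of $Br_{2m}$
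generated by $\sigma_1,\dots,\sigma_{m-1}$. Both moves use the following form of
Lemma \ref{th:relations}(ii):
\begin{equation}\label{eq:slide}
 \sigma_{m-1}^{\pm1}\cp_m=\sigma_m^{\mp1}\cp_{m-1},\qquad
 \sigma_{m+1}\cp_m=\sigma_m^{-1}\cp_{m+1}.
\end{equation}

\subsection{Markov I}

\begin{Lemma}
$\sigma_kL^{(m)}=\sigma_{2m-k}L^{(m)}$ for $1\le k\le m-1$.
\end{Lemma}

\begin{Proof}
For $k\le m-2$, this follows by induction from Lemma \ref{th:relations}(i). For
$k=m-1$, \eqref{eq:slide} turns the two sides into
$\sigma_m^{-1}\cp_{m-1}\cp_{m-1}L^{(m-2)}$ and $\sigma_m^{-1}\cp_{m+1}\cp_{m-1}L^{(m-2)}$.
These agree by Lemma \ref{th:relations}(iv).
\end{Proof}

Write $L=L^{(m)}$. Since $\sigma_{2m-k}$ commutes with $\beta\in Br_m$,
\begin{align*}
 HF^*(L,\sigma_k^{-1}\beta\sigma_kL)&\iso HF^*(\sigma_kL,\beta\sigma_kL)\\
 &\iso HF^*(\sigma_{2m-k}L,\sigma_{2m-k}\beta L)\iso HF^*(L,\beta L).
\end{align*}
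Conjugation changes neither $m$ nor $w$, so \eqref{eq:def} is invariant under
type I moves.

\subsection{Adjacent cups}\label{subsec:zigzag}

Take a real configuration $\bar t$ of $2m-2$ points, of which the $i$-th from the
left is $0$. List that point first, and use the notation of Section
\ref{subsec:three} with $\lambda=(-1,\lambda_2,1)$ and $-1<\lambda_2<1$. All
configurations will be real, so the factors $\Delta$ and $\epsilon$ do not affect
squared phases. Give $\ell\subset X\times\C^2$ the induced metric and its Chern
connection $\nabla$, and use frames with $|e|=1$. For a graded Lagrangian
submanifold $K$ of $(X,\omega)$, define two $S^2$-bundles over $K$ inside $Z_\lambda$:
\begin{align*}
 \Lambda^-(K)&=\{x\in K,\ a\in[-1,\lambda_2],\ c=\bar b\},\\
 \Lambda^+(K)&=\{x\in K,\ a\in[\lambda_2,1],\ c=-\bar b\}.
\end{align*}
On any given compact subset of $Z_\lambda$, the function
\begin{equation}\label{eq:psi}
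 \psi=\rho_{s_{\bar t}}+\delta\,(|a|^2+|b|^2+|c|^2)
\end{equation}
is strictly plurisubharmonic for small $\delta>0$. Applying $d^c$ to the second
term gives a multiple of
$\operatorname{im}(\bar a\,da+\bar b\,\nabla b+\bar c\,\nabla c)$. This restricts to zero
where $a$ is real and $c=\pm\bar b$. Hence the $\Lambda^\pm(K)$ are Lagrangian for
$\omega_\psi$, and admissible by Lemma \ref{th:potentials}(i). On the spheres, $a$ is
real and $|c|$ is a function of $a$, so $c^{-1}da\wedge dc$ is imaginary. By Lemma
\ref{th:a2}, we can grade both submanifolds by $\tilde\alpha_K+\half$.

\begin{Lemma}\label{th:represent}
Let $t$ be as in \eqref{eq:triple}, with $\lambda=(-1,0,1)$ and $\epsilon>0$ small.
As submanifolds of $Y_t$, $\Lambda^-(K)$ represents $\cp_iK$, and $\Lambda^+(K)$
represents $\cp_{i+1}K$.
\end{Lemma}

\begin{Proof}
Let $\lambda_2=-1+2\tau$ decrease from $0$ to $-1$. Parametrize the fibres of
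$\Lambda^-(K)$ by the unit sphere $\{(p,\zeta)\in\R\times\C: p^2+|\zeta|^2=1\}$, setting
\[
 a=-1+\tau(1+p),\qquad c=\tau\sqrt{1-a}\;\zeta .
\]
In the basis $(e,e')$, the lines \eqref{eq:lines} are
\[
 v_1=(p+1:\sqrt{1-a}\;\zeta),\quad v_2=(p-1:\sqrt{1-a}\;\zeta),\quad
 v_3=(-\sqrt{1-a}:\tau\zeta).
\]
The first two are rescaled stereographic projections, so extend smoothly over the
poles. All three are smooth up to $\tau=0$. There $v_3=\ell$, and $(v_1,v_2)$ runs
through the orthogonal pairs for the metric $h$ in which $e\perp e'$ and
$|e|^2=2|e'|^2$.

We thus have a graded admissible family over $\lambda_2\in[-1,0]$. Its member at
$\lambda_2=-1$ is $S^hK\subset T\times X$, which is isotopic to $S\times K$ by Lemma
\ref{th:antidiagonal}. By Lemma \ref{th:open}, both statements remain true when we
pass from $\epsilon=0$ to a small fixed $\epsilon>0$. The family then lies over a
path of real configurations, starting where the $i$-th and $(i+1)$-st points
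coincide. By Lemma \ref{th:open}(ii) and Proposition \ref{th:transport}, it
represents $\cp_iK$. The case of $\Lambda^+(K)$ is symmetric, with $\lambda_2\to1$.
\end{Proof}

\begin{Proposition}\label{th:zigzag}
$HF^*(\cp_{i+1}K,\cp_iK')\iso HF^{*-1}(K,K')$ for all $K,K'\in\LL_{m-1}$.
\end{Proposition}

\begin{Proof}
Represent $K,K'$ by transverse Lagrangian submanifolds of $(X,\omega)$, and choose a
regular $J$ for them. By Lemmas \ref{th:represent} and \ref{th:open}(iii), the left
side is the Floer cohomology of $\Lambda=\Lambda^+(K)$ and $\Lambda'=\Lambda^-(K')$ in
$Z=\{bc=a^3-a\}$.

Identify $X$ with $\{a=b=c=0\}\subset Z$. Let $C\subset Z$ be a compact neighbourhood
of $\Lambda$, $\Lambda'$ and the support of $J$. By Lemma \ref{th:potentials}(i) and
Proposition \ref{th:independent}, we may compute with a potential whose K\"ahler
form is that of \eqref{eq:psi} near $C$. The connection preserves $a$ and $bc$, so it
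splits $TZ$ into vertical and horizontal complex subbundles. These are
$\omega_\psi$-orthogonal, as one sees in a holomorphic frame of $\ell$ which is unitary
to first order at a given point. We can therefore choose a compatible $\tilde J$ on
$Z$ which preserves the splitting, is standard on vertical vectors and outside $C$,
and restricts to $J$ on $X$.

\emph{Generators.} At a point of $\Lambda\cap\Lambda'$ we have $a=0$, hence $b=c=0$. So
$\Lambda\cap\Lambda'=K\cap K'$. Normal to $X$, the tangent spaces are the planes
$\{c=-\bar b\}$ and $\{c=\bar b\}$, which differ by multiplication by $\sqrt{-1}$. Thus
the intersection is transverse. In \eqref{eq:index}, passing from $X$ to $Z$ adds $2$
to $n$, adds $\half$ to both gradings, and introduces two angles $\theta_k=\half$.
Every degree goes up by $1$.

\emph{Strips.} Let $u$ be a $\tilde J$-holomorphic strip. The function $a\circ u$ is
holomorphic, is real on the boundary, and tends to $0$ at the ends. Hence it
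vanishes, which forces $b=c=0$ along the boundary. But $b\circ u$ and $c\circ u$ are
holomorphic sections for the pullback connections, so they vanish by unique
continuation. The strips in $Z$ are therefore exactly those in $X$.

\emph{Regularity.} The linearized operator of $u$ in $Z$ is block triangular. One
diagonal block is the operator in $X$. To describe the other, fix a unit vector in
$\ell$ at each point of $K\cap K'$, and choose a unitary frame of $u^*\ell$ with these
limits. If $\gamma$ is the connection form in this frame, the normal block is
\[
 D_\gamma(b,c)=(\bar\partial b+2\gamma^{0,1}b,\ \bar\partial c-2\gamma^{0,1}c),
\]
with the constant boundary conditions $c=\mp\bar b$. The operator $D_0$ is translation
invariant, hence invertible, so $D_\gamma$ has index $0$. If $(b,c)$ is in its kernel,
$bc$ is holomorphic, is real on the boundary and decays at the ends. So $bc=0$, and
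$b=c=0$ follows as above. Thus $D_\gamma$ is invertible for every such $\gamma$, and $u$
is regular in $Z$.

\emph{Signs.} The normal bundle of $K$ in $\Lambda$ is $\ell^2$, which has a spin
structure given by the square root $\ell$. Since $K$ is simply connected, the spin
structure of $\Lambda$ restricts to the sum of this one and that of $K$. The same
holds for $\Lambda'$. In our frame, the normal spin structures are therefore constant
along the boundary of $u$. Scaling $\gamma$ to zero deforms the normal problem,
through invertible operators, to one which is the same for all strips. So the
differentials in $X$ and in $Z$ agree, up to a sign depending only on the degree.
Such a sign does not affect the cohomology.
\end{Proof}

\subsection{Markov II}

Take $\beta\in Br_{m-1}$ with $m\ge2$, and put $K=L^{(m-1)}$. By Lemma
\ref{th:relations}(i) and \eqref{eq:slide},
\[
 \sigma_{m-1}^{\pm1}\beta L^{(m)}=\sigma_{m-1}^{\pm1}\cp_m\beta K
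 =\sigma_m^{\mp1}\cp_{m-1}\beta K .
\]
Lemma \ref{th:relations}(iii) and Proposition \ref{th:zigzag} now give
\begin{align*}
 HF^*(L^{(m)},\sigma_{m-1}^{\pm1}\beta L^{(m)})
 &\iso HF^*(\sigma_m^{\pm1}\cp_mK,\cp_{m-1}\beta K)\\
 &\iso HF^{*\pm1}(\cp_mK,\cp_{m-1}\beta K)\\
 &\iso HF^{*\pm1-1}(K,\beta K).
\end{align*}
The move changes $m+w$ by $1\mp1$, which cancels this shift. By Proposition
\ref{th:compare}, the graded group \eqref{eq:def} is invariant under type II moves
as well. This proves Theorem \ref{th:main}.

\begin{thebibliography}{99}\itemsep0em

\bibitem{as} M.~Abouzaid and I.~Smith, Khovanov homology from Floer cohomology,
\emph{J. Amer. Math. Soc.} 32 (2019), 1--79.

\bibitem{ab} D.~Austin and P.~Braam, Morse--Bott theory and equivariant
cohomology, in \emph{The Floer memorial volume}, Birkh\"auser, 1995, 123--183.

\bibitem{birman} J.~Birman, \emph{Braids, links, and mapping class groups},
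Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{boozer} D.~Boozer, Moduli spaces of Hecke modifications for rational
and elliptic curves, arXiv:1805.11184.

\bibitem{ce} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and
back}, Amer. Math. Soc., 2012.

\bibitem{ds} J.~Duval and N.~Sibony, Polynomial convexity, rational convexity,
and currents, \emph{Duke Math. J.} 79 (1995), 487--513.

\bibitem{floer} A.~Floer, Morse theory for Lagrangian intersections,
\emph{J. Differential Geom.} 28 (1988), 513--547.

\bibitem{hls} K.~Hendricks, R.~Lipshitz and S.~Sarkar, Correction to the paper
``A flexible construction of equivariant Floer homology and applications'',
arXiv:1810.03049.

\bibitem{kamnitzer} J.~Kamnitzer, The Beilinson--Drinfeld Grassmannian and
symplectic knot homology, arXiv:0811.1730.

\bibitem{khovanov} M.~Khovanov, A categorification of the Jones polynomial,
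\emph{Duke Math. J.} 101 (2000), 359--426.

\bibitem{khovanov2} M.~Khovanov, Crossingless matchings and the cohomology of
$(n,n)$ Springer varieties, \emph{Commun. Contemp. Math.} 6 (2004), 561--577.

\bibitem{ks} M.~Khovanov and P.~Seidel, Quivers, Floer cohomology, and braid
group actions, \emph{J. Amer. Math. Soc.} 15 (2002), 203--271.

\bibitem{manolescu1} C.~Manolescu, Nilpotent slices, Hilbert schemes, and the
Jones polynomial, arXiv:math/0411015.

\bibitem{manolescu2} C.~Manolescu, Link homology theories from symplectic
geometry, arXiv:math/0601629.

\bibitem{reza} R.~Rezazadegan, Seidel--Smith cohomology for tangles,
arXiv:0808.3381.

\bibitem{seidel1} P.~Seidel, Graded Lagrangian submanifolds,
\emph{Bull. Soc. Math. France} 128 (2000), 103--149.

\bibitem{seidel2} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz
theory}, European Math. Soc., 2008.

\bibitem{ss} P.~Seidel and I.~Smith, A link invariant from the symplectic
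geometry of nilpotent slices, \emph{Duke Math. J.} 134 (2006), 453--514.

\bibitem{waldron} J.~Waldron, An invariant of link cobordisms from symplectic
Khovanov homology, arXiv:0912.5067.

\end{thebibliography}

\end{document}
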